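# A short proof of the dissipation criterion for the chemotaxis–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yu proved a Caffarelli–Kohn–Nirenberg criterion at interior and boundary points for the three-dimensional chemotaxis–Navier–Stokes system in a half-space. We derive their theorem from a single decay inequality, iterated at a fixed ratio of radii. The inequality holds for large and small local energy, and at every distance from the boundary. The only regularity results we quote concern the linear heat and Stokes equations.

## 1. Statement and context

Let $\mathbb H=\{x\in\mathbb R^3:x_3>0\}$ and $\Gamma=\partial\mathbb H$. In $\mathbb H\times(0,\infty)$ consider

$$
\begin{aligned}
n_t+u\cdot\nabla n-\Delta n&=-\operatorname{div}(n\nabla c),\\
c_t+u\cdot\nabla c-\Delta c&=-nc,\\
u_t+u\cdot\nabla u-\Delta u+\nabla p&=-n\nabla\phi,\qquad \operatorname{div}u=0,
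\end{aligned}
$$

with $u=0$ and $\partial_3n=\partial_3c=0$ on $\Gamma$. Assume that $M_\phi=\|\nabla\phi\|_{L^\infty}<\infty$, and put

$$
M=\|1+c_0\|_{L^\infty},\qquad \sigma=\sqrt{1+c},\qquad w=\nabla\sigma,\qquad V=(\sqrt n,w,u),
$$

where $c_0\ge0$ is the initial concentration.

For $z=(x,t)$ with $x\in\overline{\mathbb H}$, write

$$
B_r(x)=\{y\in\mathbb H:|y-x|<r\},\qquad Q_r(z)=B_r(x)\times(t-r^2,t).
$$

The centre may be at any distance from $\Gamma$. For a solution on $\mathbb H\times(0,\infty)$ we always take $r^2<t$. We denote the norm of $L^{s,l}(Q)=L^s_tL^l_x(Q)$ by $\|\cdot\|_{s,l;Q}$, omitting $Q$ when it is clear.

### Suitable weak solutions

We use only the following properties of the suitable weak solutions of [5, Definition 1.1].

**(A)** We have $n\ge0$ and $1\le1+c\le M$. On every $Q_r(z)$, we have $V\in L^{\infty,2}$, $\nabla V\in L^2$ and $p\in L^{5/3}$.

**(B)** The fluid equations hold in distributions, and $u$ has zero trace on $\Gamma$. For every $\zeta\in C_c^\infty(\overline{\mathbb H}\times(0,\infty))$,

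$$
\begin{aligned}
&\iint\big[-n\zeta_t+(\nabla n-nu-n\nabla c)\cdot\nabla\zeta\big]=0,\\
&\iint\big[-c\zeta_t+(\nabla c-cu)\cdot\nabla\zeta+nc\zeta\big]=0.
\end{aligned}
$$

**(C)** For $\lambda>0$ define

$$
e=n\log\frac n\lambda+2|w|^2+112M|u|^2,\qquad
J_i=n\Big(1+\log\frac n\lambda\Big)\partial_ic-\frac{4}{7\sigma}\big(|w|^2w_i+4w_i^3\big).
$$

Let $0\le\psi\in C_c^\infty(\overline{\mathbb H}\times(0,\infty))$ satisfy $\partial_3\psi=0$ on $\Gamma$. Then, for $\lambda=1$ and almost every $\tau$,

$$
\begin{aligned}
&\int (e\psi)(\tau)+\frac47\iint_{t<\tau}|\nabla V|^2\psi\\
&\quad\le\iint_{t<\tau}\Big[e(\psi_t+\Delta\psi)+\big((e+224Mp)u+J\big)\cdot\nabla\psi-224M\,n\psi\,\nabla\phi\cdot u\Big].
\end{aligned}\tag{1}
$$

The definition in [5] also includes global bounds and further nonnegative terms on the left of (1). We do not need them.

A point $z_0$ is *regular* if $n$, $\nabla c$ and $u$ are Hölder continuous on $\overline{Q_r(z_0)}$ for some $r>0$. Otherwise it is *singular*.

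**Theorem 1.** *There is $\varepsilon=\varepsilon(M)>0$ with the following property. If (A)–(C) hold, $z_0=(x_0,t_0)\in\overline{\mathbb H}\times(0,\infty)$, and*

$$
\limsup_{r\downarrow0}\frac1r\iint_{Q_r(z_0)}\Big(|\nabla\sqrt n|^2+|\nabla^2\sqrt{1+c}|^2+|\nabla u|^2\Big)\le\varepsilon,\tag{2}
$$

*then $z_0$ is regular. If $x_0\in\Gamma$, the term $|\nabla\sqrt n|^2$ may be omitted from (2).*

The integrand in (2) is $|\nabla V|^2$.

**Corollary 2.** *The singular set in $\overline{\mathbb H}\times(0,\infty)$ has zero one-dimensional parabolic Hausdorff measure $\mathcal P^1$.*

### Previous results

For the Navier–Stokes equations, the criterion is due to Caffarelli, Kohn and Nirenberg [1] in the interior, following Scheffer [10], and to Seregin [11] at a flat boundary.

For the chemotaxis system, Chen, Li and Wang [2] proved that the singular set at the first blow-up time has zero $5/3$-dimensional measure. Chen, Li, Wang and Wang constructed suitable weak solutions in $\mathbb R^3$ [3] and bounded the dimension of their singular set by one [4]. The endpoint criterion, including the boundary and with $\varepsilon=\varepsilon(M,M_\phi)$, is the main theorem of Chen and Yu [5, Theorem 1.2]. Corollary 2 is their Corollary 1.3.

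Theirs is the only earlier proof we know. It adapts the method of Dong and Wang [6] and has three layers:

1. An iteration reduces (2) to a lower-order criterion.
2. An iteration over expanding cylinders, with its own pressure decomposition, reduces that criterion to a small-energy criterion.
3. The small-energy criterion is proved by induction over radii $\rho_0^{(1+\beta)^k}$, with a delayed step for the pressure. The induction is repeated for interior centres near $\Gamma$, and is followed by Campanato iterations for $u$, $\nabla c$ and $n$.

### What is new

Our contribution is the proof. One inequality, Proposition 5, replaces all these iterations and both intermediate criteria. It rests on three observations.

- **The level $\lambda$ in (1) is free.** We take it to be the squared size of the solution on the cylinder. The entropy then obeys the same estimates as a quadratic energy, with no loss in the exponents.
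- **The regular part of the pressure can be absorbed.** After integration by parts, its flux is controlled by the weighted kinetic energy. This removes the need for a delayed step.
- **The remaining nonlinear terms share one small factor.** This factor is small under (2), and also whenever the local energy is small. The same inequality therefore both creates smallness and propagates it.

The independence of $\varepsilon$ from $\phi$ and the last sentence of Theorem 1 are by-products.

We borrow several devices. The backward heat kernel as a test function comes from [10, 1], subtracting a mean in the transport flux from [1], and splitting the pressure by a Stokes problem from [11]. Aiming at a Morrey bound through one iteration follows Kukavica's interior Navier–Stokes proof [8]. The averaging argument in Step 3 of Section 4 is familiar from improved Sobolev inequalities; see [9]. Chen and Yu already add the mass identity to (1) in order to rescale it. A related normalization of the density is used for the chemotaxis–Stokes system in [15].

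## 2. Linear tools

Each $B_1(x)$ is convex, has diameter at most $2$, and contains a ball of radius $1/2$. The Sobolev and Poincaré constants are therefore independent of $x$. In particular, on $Q_1(z)$,

$$
\|h\|_{2,6}+\|h\|_{8/3,4}+\|h\|_{4,3}\le C\big(\|h\|_{\infty,2}+\|\nabla h\|_{2,2}\big).\tag{3}
$$

We use the following classical fact about the heat equation. Here $G$ denotes the heat kernel of $\mathbb R^3$.

**(H)** *Let $h\in L^1$ solve $h_t-\Delta h=f+\operatorname{div}F$ in distributions in a full parabolic cylinder. Suppose that $f\in L^{s,l}$ with $2/s+3/l<2$, and that $F\in L^q$ with $q>5$. Then $h$ is Hölder continuous on the closed cylinder with the same top centre and half the radius.*

Indeed, extend $f$ and $F$ by zero. Hölder's inequality, applied to differences of translates of $G$ and $\nabla G$, shows that the space-time potential $G*f+\nabla G*F$ is Hölder continuous. Its difference from $h$ is an integrable caloric function.

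We also quote two estimates for the linear Stokes system

$$
v_t-\Delta v+\nabla\pi=f,\qquad\operatorname{div}v=0,\qquad v|_\Gamma=0.\tag{4}
$$

Their counterparts are likewise quoted in [5]. Write

$$
[v,\pi]_{s,l;Q}=\big\||v|+|\nabla v|+|\nabla^2v|+|v_t|+|\nabla\pi|\big\|_{s,l;Q}.
$$

In the rest of this section all exponents lie in $(1,\infty)$.

**(S1)** (Maximal regularity [7].) *For $f\in L^{s,l}(\mathbb H\times(-1,0))$, system (4) has a solution with zero initial value and $[v,\pi]_{s,l}\le C\|f\|_{s,l}$.*

**(S2)** (Local regularity: [13, Proposition 6.7] in the interior; [12] and [14, Theorems 2.3 and 2.5] at the boundary.) *Let $z=(x,t)$ with $x_3\ge\rho$ or $x_3=0$. Let $(v,\pi)$ solve (4) in $Q_\rho(z)$ with $f=0$, and suppose that $v,\nabla v,\pi\in L^{s,k}$. Then, for $m\ge k$,*

$$
[v,\pi]_{s,m;Q_{\rho/4}(z)}\le C(\rho,s,k,m)\big\||v|+|\nabla v|+|\pi|\big\|_{s,k;Q_\rho(z)}.
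$$

We combine them in a form that does not depend on the position of the centre. Fix $\kappa=1/64$.

**Lemma 3.** *Let $z=(x,0)$ with $x\in\overline{\mathbb H}$, write $Q_r=Q_r(z)$, and let $l,m\ge6/5$. Suppose that $(u,p)$ solves (4) in $Q_1$, with $u,\nabla u,p\in L^{s,6/5}$ and $f\in L^{s,l}$. Then $(u,p)=(u_1,p_1)+(u_2,p_2)$, where*

$$
\begin{aligned}
{}[u_1,p_1]_{s,l;Q_\kappa}&\le C\|f\|_{s,l;Q_1},\\
[u_2,p_2]_{s,m;Q_\kappa}&\le C\|f\|_{s,l;Q_1}+C\big\||u|+|\nabla u|+|p-\bar p|\big\|_{s,6/5;Q_1}.
\end{aligned}
$$

*Here $\bar p(t)$ is the mean over $B_1(x)$, and $C=C(s,l,m)$. In particular, taking $m=l$ gives $[u,p]_{s,l;Q_\kappa}<\infty$.*

*Proof.* Extend $f$ by zero and take $(u_1,p_1)$ from (S1), normalized by $\bar p_1=0$. Poincaré's inequality gives $\|p_1\|_{s,6/5;Q_1}\le C\|f\|_{s,l}$. The pair $(u-u_1,\,p-p_1-\bar p)$ solves the homogeneous system in $Q_1$.

If $x_3\ge1/16$, apply (S2) to this pair on $Q_{1/16}(z)$. Otherwise put $z'=((x_1,x_2,0),0)$, apply (S2) on $Q_{1/2}(z')\subset Q_1$, and use $Q_\kappa\subset Q_{1/8}(z')$. ∎

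## 3. The decay inequality

From now on (A)–(C) hold, and the constants $C,C_0,C_1,C_2$ depend only on $M$.

**Lemma 4.** *Inequality (1) holds for every $\lambda>0$.*

*Proof.* Test the equation for $n$ with $\psi$ times an approximation of $\mathbf 1_{t<\tau}$, and integrate by parts using $\partial_3\psi|_\Gamma=0$. For almost every $\tau$ this gives

$$
\int(n\psi)(\tau)=\iint_{t<\tau}n\big(\psi_t+\Delta\psi+(u+\nabla c)\cdot\nabla\psi\big).
$$

Add $-\log\lambda$ times this identity to the case $\lambda=1$ of (1). ∎

Consider the rescaling

$$
(n,c,u,p)\longmapsto(r^2n,c,ru,r^2p)\big((x_1,x_2,0)+ry,\ t+r^2s\big).
$$

It preserves $\mathbb H$, the equations and the bound $M$. It replaces $M_\phi$ by $rM_\phi$ and $\lambda$ by $r^2\lambda$. The family of inequalities in Lemma 4 is therefore scale invariant. So are the following quantities, in which all norms are over $Q_r(z)$:

$$
\begin{aligned}
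K(z,r)&=r^{-1/2}\big(\|V\|_{\infty,2}+\|\nabla V\|_{2,2}\big),\\
\Phi(z,r)&=K(z,r)+r^{-1}\|\nabla p\|_{4/3,6/5},\\
\delta(z,r)&=r^{-1/2}\big(\|\nabla V\|_{2,2}+\|w\|_{2,6}\big)+rM_\phi K(z,r).
\end{aligned}
$$

By (3),

$$
\delta(z,r)\le C_1\Phi(z,r)\qquad\text{if }rM_\phi\le1.\tag{5}
$$

The pair $(u,p)$ solves (4) with $f=-u\cdot\nabla u-n\nabla\phi$. At unit scale, Hölder's inequality and (3) give

$$
\|f\|_{4/3,6/5}\le\|u\|_{4,3}\|\nabla u\|_{2,2}+CM_\phi\|V\|_{4,3}^2\le C\delta K.\tag{6}
$$

Lemma 3 and a finite covering of $\overline{Q_r(z)}$ now show that $\Phi(z,r)$ is always finite.

**Proposition 5.** *If $\delta(z,r)\le1$ and $0<\theta\le\kappa/2$, then*

$$
\Phi(z,\theta r)\le C_0\Big(\theta^{19/20}+\theta^{-1}\delta(z,r)^{1/2}\Big)\Phi(z,r).\tag{7}
$$

*Proof.* Rescale so that $r=1$ and $z=(x,0)$. Write $K,\Phi,\delta$ for the values at $(z,1)$, and $Q_\rho=Q_\rho(z)$. We may assume that $\Phi>0$.

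**The entropy.** Choose $\lambda=\Phi^2$ and put $g=1+|V|/\Phi$. With $a=\sqrt n/\Phi$, we have $n\log(n/\lambda)=\Phi^2a^2\log a^2$. For $a\ge0$,

$$
a^2\log a^2\ge a^2-1,\qquad a|\log a|\le C(1+a)^{4/3}.
$$

Also $\nabla c=2\sigma w$, $1\le\sigma\le\sqrt M$, and $e$ is a $C^1$ function of $V$. Hence

$$
e\ge|V|^2-\Phi^2\tag{8}
$$

and

$$
|e|\le C\Phi^2g^{7/3},\qquad |J|\le C\Phi^2g^{7/3}|w|,\qquad|\nabla e|\le C\Phi g^{4/3}|\nabla V|.
$$

On $Q_1$ we have $\|g\|_{\infty,2}\le C$, and (3) gives $\|g^{4/3}\|_{2,3}=\|g\|_{8/3,4}^{4/3}\le C$. Thus $\|g^{7/3}\|_{2,6/5}\le C$. Since $\|w\|_{2,6}+\|\nabla V\|_{2,2}\le\delta$, Hölder's inequality yields

$$
\|e\|_{2,6/5}\le C\Phi^2,\qquad\|J\|_{1,1}\le C\delta\Phi^2,\qquad\|\nabla e\|_{1,6/5}\le C\delta\Phi.\tag{9}
$$

**The pressure.** Apply Lemma 3 with $(s,l,m)=(4/3,6/5,60)$. By (6) and Poincaré's inequality, $p=p_1+p_2$ with

$$
\|\nabla p_1\|_{4/3,6/5;Q_\kappa}\le C\delta\Phi,\qquad\|\nabla p_2\|_{4/3,60;Q_\kappa}\le C\Phi.\tag{10}
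$$

Hölder's inequality on $B_\theta(x)$ then gives

$$
\theta^{-1}\|\nabla p\|_{4/3,6/5;Q_\theta}\le C\big(\theta^{-1}\delta+\theta^{29/20}\big)\Phi.\tag{11}
$$

**The test function.** Fix a smooth cutoff $0\le\chi(y,t)\le1$ that is supported in $\{|y|<\kappa,\ |t|<\kappa^2\}$ and equals $1$ on $\{|y|\le\kappa/2,\ |t|\le\kappa^2/4\}$. For $t\le0$ set

$$
\psi_0(y,t)=\chi(y-x,t)\,G(y-x,\theta^2-t),\qquad\psi(y,t)=\psi_0(y,t)+\psi_0(y^*,t),
$$

where $y^*=(y_1,y_2,-y_3)$. Continue $\psi$ by the same formula and cut it off at small positive times. It is even in $y_3$, so it is admissible in (1).

For $y\in\overline{\mathbb H}$ we have $|y^*-x|\ge|y-x|$, so all integrals below are over subsets of $Q_\kappa$. For $t\le0$, the derivatives of $\chi$ are supported at a fixed parabolic distance from the pole of the kernel. Consequently, for $t\le0$,

$$
\begin{gathered}
\int\psi(t)\le C,\qquad\psi\le C\theta^{-3},\qquad|\nabla\psi|\le C\theta^{-4},\qquad|\psi_t+\Delta\psi|\le C,\\
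\psi\ge C^{-1}\theta^{-3}\quad\text{on }Q_\theta.
\end{gathered}
$$

Define the finite quantity $S\ge0$ by

$$
S^2=\operatorname*{ess\,sup}_{\tau<0}\int(|V|^2\psi)(\tau)+\iint_{t<0}|\nabla V|^2\psi.
$$

The lower bound for $\psi$ gives $K(z,\theta)\le C\theta S$.

**The energy.** We bound the right side of (1), uniformly in $\tau<0$. By (9),

$$
\iint|e|\,|\psi_t+\Delta\psi|\le C\Phi^2,\qquad\iint|J|\,|\nabla\psi|\le C\theta^{-4}\delta\Phi^2.
$$

By (3), the force term is at most $C\theta^{-3}M_\phi K^3\le C\theta^{-3}\delta\Phi^2$.

Next put $\Pi=e+224Mp_1$. Since $\operatorname{div}u=0$ and $u|_\Gamma=0$, we have $\int u\cdot\nabla\psi=0$ at almost every time. We may therefore subtract from $\Pi$ its mean over $B_\kappa(x)$. The Sobolev–Poincaré inequality for $W^{1,6/5}\subset L^2$, together with (9) and (10), gives

$$
\Big|\iint\Pi\,u\cdot\nabla\psi\Big|\le C\theta^{-4}\|u\|_{\infty,2}\|\nabla\Pi\|_{1,6/5;Q_\kappa}\le C\theta^{-4}\delta\Phi^2.
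$$

It remains to treat $p_2$. Interpolating the $L^1$ and $L^\infty$ bounds for $\psi(t)$ gives $\|\sqrt\psi\|_{\infty,60/29}\le C\theta^{-1/20}$. Integrating by parts and using (10), we obtain

$$
\begin{aligned}
\Big|\iint p_2\,u\cdot\nabla\psi\Big|=\Big|\iint\psi\,u\cdot\nabla p_2\Big|
&\le\|\sqrt\psi\,u\|_{\infty,2}\|\sqrt\psi\|_{\infty,60/29}\|\nabla p_2\|_{1,60;Q_\kappa}\\
&\le C\theta^{-1/20}S\Phi.
\end{aligned}
$$

On the left of (1), use (8) and $\int\psi(\tau)\le C$. Altogether,

$$
S^2\le C\Phi^2+C\theta^{-4}\delta\Phi^2+C\theta^{-1/20}S\Phi.
$$

Young's inequality absorbs $S$ from the last term, so

$$
K(z,\theta)\le C\theta S\le C\big(\theta^{19/20}+\theta^{-1}\delta^{1/2}\big)\Phi.
$$

Adding (11) proves (7). ∎

## 4. Proof of Theorem 1

Since $19/20>14/15$, we can fix first $\theta\in(0,\kappa/2]$ and then $\delta_0\in(0,1]$, depending only on $M$, so that Proposition 5 gives

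$$
\delta(z,r)\le\delta_0\quad\Longrightarrow\quad\Phi(z,\theta r)\le\theta^{14/15}\Phi(z,r).\tag{12}
$$

The constants $N,N_1,N_2$ below may depend on the solution and on $z_0$.

### Step 1. Smallness at $z_0$

Let $r\le\rho$ be small. Since $w=\nabla\sigma$ and $\sigma$ is bounded, the divergence theorem bounds the mean of $w(t)$ over $B_\rho(x_0)$ by $C/\rho$. The Sobolev–Poincaré inequality therefore gives

$$
\|w(t)\|_{L^6(B_r(x_0))}\le C\|\nabla w(t)\|_{L^2(B_\rho(x_0))}+Cr^{1/2}/\rho.
$$

Taking the $L^2$ norm over $(t_0-r^2,t_0)$, we get

$$
r^{-1/2}\|w\|_{2,6;Q_r(z_0)}\le C\Big(\frac\rho r\Big)^{1/2}\Big(\frac1\rho\iint_{Q_\rho(z_0)}|\nabla w|^2\Big)^{1/2}+C\frac r\rho.
$$

Take $\varepsilon\le1$ and $\rho=\varepsilon^{-1/3}r$. By (2), the upper limit of the right side as $r\downarrow0$ is at most $C\varepsilon^{1/3}$.

The quantity $r^{1/2}K(z_0,r)$ is nondecreasing in $r$, so $rM_\phi K(z_0,r)=O(r^{1/2})$. Hence

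$$
\limsup_{r\downarrow0}\delta(z_0,r)\le C_2\varepsilon^{1/3}.
$$

Fix $\varepsilon=\varepsilon(M)$ with $C_2\varepsilon^{1/3}<\delta_0$. Then (12) applies at $z_0$ for all small radii. Thus $\Phi(z_0,\theta^kr_0)\to0$ as $k\to\infty$, for some $r_0>0$.

### Step 2. Decay at nearby centres

By Step 1 we can choose $R>0$ with

$$
4R^2<t_0,\qquad RM_\phi\le1,\qquad2C_1\Phi(z_0,2R)\le\delta_0.
$$

If $x_0\notin\Gamma$, we also require $2R<\operatorname{dist}(x_0,\Gamma)$.

For $z\in Q_R(z_0)$ we have $Q_R(z)\subset Q_{2R}(z_0)$, and hence $C_1\Phi(z,R)\le\delta_0$. By (5), (12) and induction,

$$
C_1\Phi(z,\theta^kR)\le\theta^{14k/15}\delta_0\qquad(k\ge0).
$$

Comparing a radius $r$ with the next larger $\theta^kR$ gives

$$
K(z,r)\le Nr^{14/15}\qquad\text{for all }z\in Q_R(z_0),\ 0<r\le R.\tag{13}
$$

### Step 3. High integrability

For $r\le R$, let $V_r(x,t)$ be the mean of $V(t)$ over $B_r(x)$. By (13) and the Cauchy–Schwarz inequality,

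$$
|V_r|\le N_1r^{-1/15}\qquad\text{a.e. in }Q_R(z_0).
$$

Integrating $\nabla V$ along segments in the convex set $B_{2R}(x_0)$ gives

$$
\|V-V_r\|_{L^2(Q_R(z_0))}\le Cr\|\nabla V\|_{L^2(Q_{2R}(z_0))}.
$$

Where $|V|>2N_1r^{-1/15}$, we have $|V-V_r|>N_1r^{-1/15}$. By Chebyshev's inequality,

$$
\big|Q_R(z_0)\cap\{|V|>2N_1r^{-1/15}\}\big|\le N_2r^{32/15}.
$$

Thus $|Q_R(z_0)\cap\{|V|>\mu\}|=O(\mu^{-32})$ as $\mu\to\infty$, and so

$$
V\in L^{30}(Q_R(z_0)).\tag{14}
$$

### Step 4. Hölder continuity

By (14) and $\nabla u\in L^2$, the Stokes force $f=-u\cdot\nabla u-n\nabla\phi$ lies in $L^{15/8}(Q_R(z_0))$. Apply Lemma 3, rescaled, with $s=5/3$ and $l=m=15/8$. Since $W^{1,15/8}\subset L^5$, we obtain $\nabla u\in L^{5/3,5}(Q_{\kappa R}(z_0))$.

Using (14) again, $f\in L^{s,l}(Q_{\kappa R}(z_0))$ with

$$
\frac1s=\frac35+\frac1{30},\qquad\frac1l=\frac15+\frac1{30},\qquad\text{so that}\qquad\frac2s+\frac3l=\frac{59}{30}<2.
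$$

A second application of Lemma 3 gives $[u,p]_{s,l}<\infty$ on $Q_{\kappa^2R}(z_0)$. On this cylinder we therefore have

$$
\begin{aligned}
u_t-\Delta u&\in L^{s,l},\\
c_t-\Delta c&=-u\cdot\nabla c-nc\in L^{15},\\
n_t-\Delta n&=\operatorname{div}F,\qquad F=-n(u+\nabla c)\in L^{10}.
\end{aligned}
$$

If $x_0\in\Gamma$, extend $u$ and $F_3$ oddly across $\Gamma$. Extend $n$, $c$, $F_1$, $F_2$ and the source of the $c$-equation evenly. The three statements then hold on the full cylinder. For $u$, this is because the odd extension of a $W^{2,l}$ function with zero trace is in $W^{2,l}$. For $n$ and $c$, it follows by testing (B) with $\zeta(y,t)+\zeta(y^*,t)$.

Apply (H) to $u$, to $n$, and to each $\partial_jc$, whose source is a derivative of an $L^{15}$ function. All of them are Hölder continuous on $\overline{Q_{\kappa^2R/2}(z_0)}$. Hence $z_0$ is regular.

### The weaker hypothesis on $\Gamma$

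Define $\delta'$ by replacing the term $\|\nabla V\|_{2,2}$ in $\delta$ by $\|\nabla u\|_{2,2}$, leaving $K$ unchanged. In the proof of Proposition 5, every estimate holds with $\delta'$ except the bound for $\nabla e$. That bound was used only for the flux $eu$.

At a centre on $\Gamma$, the no-slip condition gives $\|u\|_{2,6}\le C\|\nabla u\|_{2,2}$. We can then bound this flux directly:

$$
\|eu\|_{1,1}\le\|e\|_{2,6/5}\|u\|_{2,6}\le C\delta'\Phi^2.
$$

So, after enlarging $C_0$, Proposition 5 also holds with $\delta'$ at centres on $\Gamma$. Step 1, run with $\delta'$, needs smallness only of the terms $|\nabla w|^2$ and $|\nabla u|^2$ in (2). Steps 2–4 are unchanged. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

We use the covering argument of [1]. Extend $|\nabla V|^2$ by zero outside $\mathbb H$. Let $\Sigma$ be the part of the singular set in a compact subset of $\overline{\mathbb H}\times(0,\infty)$, and let $U\Subset\mathbb R^3\times(0,\infty)$ be an open set containing $\Sigma$.

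By Theorem 1, each $z\in\Sigma$ is the centre of arbitrarily small parabolic balls in $U$ whose radii satisfy $\varepsilon r<\iint_{Q_r(z)}|\nabla V|^2$. The $5r$-covering lemma gives

$$
\mathcal P^1(\Sigma)\le\frac{10}{\varepsilon}\iint_U|\nabla V|^2<\infty.
$$

In particular, $\Sigma$ is Lebesgue null. We may therefore take $|U|$ arbitrarily small, which gives $\mathcal P^1(\Sigma)=0$. A countable exhaustion finishes the proof. ∎

## References

1. L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982), 771–831.
2. X. Chen, S. Li, W. Wang, *Partial regularity of solutions to the 3D chemotaxis-Navier-Stokes equations at the first blow-up time*, arXiv:2207.04870.
3. X. Chen, S. Li, L. Wang, W. Wang, *Global existence of suitable weak solutions to the 3D chemotaxis-Navier-Stokes equations*, arXiv:2311.13343.
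4. X. Chen, S. Li, L. Wang, W. Wang, *Hausdorff measure for the singularity set of the 3D chemotaxis-Navier-Stokes equations*, arXiv:2312.11224.
5. Y. Chen, J. Yu, *Global existence and partial regularity for the three-dimensional chemotaxis–Navier–Stokes system in a half-space*, arXiv:2610.13613.
6. H. Dong, K. Wang, *Boundary ε-regularity criteria for the 3D Navier–Stokes equations*, SIAM J. Math. Anal. 52 (2020); arXiv:1812.09973.
7. Y. Giga, H. Sohr, *Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier–Stokes equations in exterior domains*, J. Funct. Anal. 102 (1991), 72–94.
8. I. Kukavica, *On partial regularity for the Navier–Stokes equations*, Discrete Contin. Dyn. Syst. 21 (2008), 717–728.
9. M. Ledoux, *On improved Sobolev embedding theorems*, Math. Res. Lett. 10 (2003), 659–669.
10. V. Scheffer, *Hausdorff measure and the Navier–Stokes equations*, Comm. Math. Phys. 55 (1977), 97–112.
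11. G. Seregin, *Local regularity of suitable weak solutions to the Navier–Stokes equations near the boundary*, J. Math. Fluid Mech. 4 (2002), 1–29.
12. G. Seregin, *A note on local boundary regularity for the Stokes system*, J. Math. Sci. (N.Y.) 166 (2010), 86–90.
13. G. Seregin, *Lecture Notes on Regularity Theory for the Navier–Stokes Equations*, World Scientific, 2015.
14. G. Seregin, T. Shilkin, *The local regularity theory for the Navier–Stokes equations near the boundary*, Amer. Math. Soc. Transl. Ser. 2, vol. 232 (2014); arXiv:1402.7181.
15. F. Shi, W. Wang, G. Yang, *Global regularity for the chemotaxis–Stokes system with signal consumption in $\mathbb R^3$*, arXiv:2609.35204.
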